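\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\negl}{O(L^{-\infty})}

\begin{document}

\title{Stable vortices on lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

By a \textit{soliton} we mean a standing wave of finite energy which is
orbitally stable. By a \textit{vortex} we mean a standing wave whose phase
winds along some closed curve, so that it carries a permanent current. For
the nonlinear Schr\"odinger equation (NS) and the nonlinear Klein-Gordon
equation (NKG), both can be produced by the \textit{hylomorphic} mechanism,
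that is, by a low ratio of energy to charge. Can a single complex field,
with nothing to confine it, be a soliton and a vortex at once? Earlier work
falls into three groups.

\begin{itemize}
\item \textit{Ground states.} Minimizers of the energy at fixed charge form
stable sets \cite{CL}. Benci and Fortunato \cite{BF} obtained such
minimizers when the equation is invariant only under a lattice of
translations. Their phase is constant.

\item \textit{Vortices in homogeneous media.} Spinning Q-balls were computed
in \cite{VW}, and their existence is proved in \cite{BBBS} and, with a gauge
field, in \cite{BF2}. Stability is left open in \cite{BBBS}, where the
simulations point to instability. Some vortices of the cubic-quintic NS are
numerically spectrally stable \cite{PW}, but radiation can destroy a
spectrally stable vortex which is not a local minimizer \cite{CM}.

\item \textit{Vortices on lattices.} These were predicted in \cite{BMS},
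\cite{YM} and observed in \cite{Ne}; see \cite{Zh} for competing
nonlinearities. Linear stability was analyzed in \cite{PKF} for the discrete
equation with weak coupling. For the periodic NS, Ackermann and Weth
\cite{AW} constructed multibump waves of given charge, and proved that the
positive ones are unstable when the nonlinearity is focusing.
\end{itemize}

We prove that on a generic lattice the answer is yes. Consider hylomorphic
periodic media in dimension $N\geq 2$ which are repulsive at large
amplitudes. For an open and dense set of them the following holds, for NS
and for NKG.

\begin{quote}
\textit{Given any smooth bounded domain $\Omega$ and any map
$g:\overline\Omega\to S^1$, for every large charge there is a soliton which
fills a dilate of $\Omega$, decays exponentially away from it, and whose
phase is homotopic to $g$.}
\end{quote}

Stability holds for all times, for all small perturbations in the energy
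space, and for the orbit of the single wave. No symmetry or spectral
condition is assumed. Solid tori give stable spinning Q-balls of every
winding number, with angular momentum comparable to the charge. The lattice
can be arbitrarily weak: for the cubic-quintic equation the result holds for
every small nonzero multiple of any smooth periodic potential which varies
in all directions. To our knowledge these are the first nonlinearly stable
vortices of finite energy for a scalar NS or NKG with periodic or constant
coefficients.

The statement parallels the theorems of Jimbo, Morita and Zhai \cite{JMZ}
and of Rubinstein and Sternberg \cite{RS} on permanent currents for the
Ginzburg-Landau energy. There $\Omega$ is a given container; here one
equation on $\R^N$ realizes all the domains. We first enclose a stable drop
in a polyhedron of standing fronts. The fronts come from the theory of Moser
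and Bangert \cite{Mo}, \cite{Ba}, \cite{RSt}. Related results on pinning,
and on bounded bumps in suitable periodic media, are in \cite{DY},
\cite{NV}, \cite{FM}. Then we fill the dilate of $\Omega$ with copies of the
drop, and we show that their tails make the array a superfluid, with
estimates which are uniform in the number of drops.

Thus our solitons are granular, and they are obtained as local rather than
global minimizers. The stability of vortices in a homogeneous medium is not
decided here.

Section \ref{SV} contains the definitions. In section \ref{AR} we state and
prove the main theorems, which concern a variational problem common to the
two equations. Sections \ref{SNS} and \ref{SKG} apply them to NS and to NKG.

\section{Solitons and vortices\label{SV}}

\subsection{Definition of solitons and vortices}

Let $X$ be a Hilbert space of complex fields, and consider an evolution
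equation in $X$ which is invariant under multiplication by $S^1$. Its energy
$E$ and its charge $C$ are continuous functionals on $X$. A
\textit{trajectory} is a solution $\Psi\in C(I,X)$, defined on an interval
$I\ni 0$, along which $E$ and $C$ are constant.

\begin{definition}\label{dsol}
A standing wave $e^{-i\omega t}\Psi_0$ is a \emph{soliton} if for every
$\varepsilon>0$ there is $\delta>0$ such that every trajectory with
$\dist(\Psi(0),S^1\Psi_0)<\delta$ satisfies
$\dist(\Psi(t),S^1\Psi_0)<\varepsilon$ for all $t\in I$.
\end{definition}

This is the stability required in \cite{BF}, for the smallest possible
invariant set. If the Cauchy problem is locally well posed, solutions which
start near a soliton are global, because its orbit is compact.

The current of a profile $u\in H^1=H^1(\R^N,\mathbb{C})$ is
$j=\operatorname{Im}(\bar u\nabla u)$. If $u$ decays fast enough, its
angular momentum in the plane $(x_1,x_2)$ is
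\[
\mathcal{M}(u)=\int (x_1j_2-x_2j_1)\,dx .
\]

\begin{definition}
A standing wave with continuous profile $u$ is a \emph{vortex} if there is a
closed curve on which $u\neq0$ and $u/|u|$ has nonzero degree.
\end{definition}

\subsection{Integrals of motion and local minimizers}

For both equations a linear combination of $E$ and $C$ leads to the
functional
\[
F_\lambda(u)=\int\Big(\frac12|\nabla u|^2+W(x,|u|)-\frac\lambda2|u|^2\Big)dx,
\qquad u\in H^1 .
\]
Primes on $W(x,s)$ denote derivatives in $s$, and we put
\[
a(x,s)=W'(x,s)/s,\qquad h(x)=a(x,0)=W''(x,0).
\]
The critical points of $F_\lambda$ are the solutions of
\begin{equation}
-\Delta u+a(x,|u|)u=\lambda u. \label{stat}
\end{equation}
If $u=|u|e^{i\theta}$ and $v=e^{i\theta}(v_1+iv_2)$ with $v_1,v_2$ real, then
\begin{equation}
F_\lambda''(u)[v,v]=\int|\nabla v|^2+(W''(x,|u|)-\lambda)v_1^2
+(a(x,|u|)-\lambda)v_2^2 . \label{hess}
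\end{equation}
We write $\|\cdot\|$ for the norm of $H^1$ and $\|\cdot\|_q$ for that of
$L^q$. All scalar products are real.

\begin{definition}\label{dmin}
A function $u\in H^1$ is a \emph{strict local minimizer} of $F_\lambda$ if
there is $c>0$ such that
$F_\lambda(v)\geq F_\lambda(u)+c\dist(v,S^1u)^2$ for all $v$ in a
neighborhood of $S^1u$ in $H^1$.
\end{definition}

\begin{remark}\label{rfoc}
Some repulsion is needed if a vortex is to be a local minimizer. Suppose
that $a$ is nonincreasing in $s>0$, so that $W''\leq a$. Let $u\neq0$ be a
bounded solution of (\ref{stat}) which minimizes $F_\lambda$ locally at
fixed $\|u\|_2$. If the form of $-\Delta+a(x,|u|)-\lambda$ were negative at
a real function $\chi$, then (\ref{hess}) would be negative definite on the
real plane $\mathbb{C}\chi$, although it is nonnegative on a hyperplane. So
$u$ is a ground state of this operator, and its phase is constant.
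\end{remark}

\section{Abstract results\label{AR}}

\subsection{The general framework}

Let $N\geq2$, and let $\Lat\subset\R^N$ be a lattice with basis
$y_1,\dots,y_N$ and cell $Q$. ``Periodic'' means $\Lat$-periodic. For
periodic $W$, let $e_0$ be the bottom of the spectrum of $-\Delta+h$, and
let $\varphi_0>0$ be a periodic solution of
$(-\Delta+h)\varphi_0=e_0\varphi_0$. Put
\[
\Lambda_*=\inf\left\{\frac{\int_Q(|\nabla u|^2+2W(x,u))}{\int_Qu^2}:\
u\neq0\text{ real and periodic}\right\}.
\]
These two numbers play the role of the constants with the same names in
\cite{BF}. We denote by $\mathcal{W}$ the class of the media $W$ with the
following properties.

\begin{itemize}
\item (W-0) \textbf{(lattice invariance)} $W\in C^\infty(\R^N\times\R)$ is
periodic in $x$ and even in $s$, and $W(x,0)=0$.

\item (W-1) \textbf{(growth)} $|W''(x,s)|\leq C(1+|s|^{p-2})$ for some $p>2$
with $(N-2)p\leq 2N$.

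\item (W-2) \textbf{(hylomorphy)} $0<\Lambda_*<e_0$.

\item (W-3) \textbf{(repulsion)} $\inf\{a(x,s):x\in\R^N,\ s\geq s_0\}>e_0$
for some $s_0>0$.
\end{itemize}

For instance, (W-2) holds if $W\geq cs^2$ with $c>0$ and
$\max_x2W(x,\bar s)<\bar s^2\min h$ for some $\bar s$. We fix any $k\geq2$
and use the distance $\min\{1,\|W_1-W_2\|_{C^k(\R^N\times\R)}\}$. Conditions
(W-1), (W-2), (W-3) are open for this distance.

By (W-1), $F_\lambda$ is of class $C^2$ on $H^1$. If $\lambda<e_0$, every
periodic or $H^1$ solution of (\ref{stat}) satisfies $|u|\leq s_0$, as one
sees by testing with $(|u|-s_0)_+u/|u|$. Hence its gradient is bounded too.

\begin{definition}
A \emph{drop} is a positive solution $U\in H^1$ of (\ref{stat}), with
$0<\lambda<e_0$, such that the spectrum of $-\Delta+W''(x,U)-\lambda$ has
positive infimum. A medium $W\in\mathcal{W}$ is \emph{pinning} if it has a
drop.
\end{definition}

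If $W$ is constant in $x$ along a direction $e$, it is not pinning. Indeed
$\partial_eU$ would lie in the kernel of that operator.

\subsection{The main theorems}

\begin{theorem}\label{tgen}
The pinning media form an open and dense subset of $\mathcal{W}$.
\end{theorem}

The charge of a standing wave will be $\beta(\lambda)\|u\|_2^2$, where
$\beta(\lambda)=1$ for NS and $\beta(\lambda)=\sqrt\lambda$ for NKG. From
now on $\beta$ is one of these two functions.

\begin{theorem}\label{tmain}
Let $W$ be pinning. There are constants $c_*,c,C>0$ with the following
property. Let $\Omega\subset\R^N$ be a bounded connected open set with
smooth boundary, and let $g:\overline\Omega\to S^1$ be smooth. For every
sufficiently large $\sigma$ there are $\lambda\in(0,e_0)$ and a solution
$u\in H^1$ of (\ref{stat}) with $\beta(\lambda)\|u\|_2^2=\sigma$ such that,
setting $L=c_*(\sigma/|\Omega|)^{1/N}$,

\begin{itemize}
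\item[(a)] $|u|\geq c$ on $L\Omega$, and
$|u(x)|\leq Ce^{-c\dist(x,L\Omega)}$ on $\R^N$;

\item[(b)] the map $x\mapsto u(Lx)/|u(Lx)|$ is homotopic to $g$ on
$\overline\Omega$;

\item[(c)] $u$ is a strict local minimizer of $F_\lambda$.
\end{itemize}
\end{theorem}

If $g$ is not homotopic to a constant, $u$ is a vortex. In $\R^3$, for
example, $\Omega$ can be a tube around any knot, with any winding number
along the knot. The basic example is the ring
\begin{equation}
\Omega=\{(r-1)^2+x_3^2+\dots+x_N^2<\delta^2\},\qquad g=e^{im\vartheta},
\label{ring}
\end{equation}
where $x_1+ix_2=re^{i\vartheta}$ and $m\in\mathbb{Z}\setminus\{0\}$. Its
rotation is macroscopic:

\begin{proposition}\label{pspin}
There are $\delta_0,c,C>0$, depending only on $W$, such that for the ring
(\ref{ring}) with $\delta\leq\delta_0$ and for $\sigma$ large, the solution
constructed in Theorem \ref{tmain} satisfies
\[
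c|m|\sigma\leq|\mathcal{M}(u)|\leq C|m|\sigma .
\]
\end{proposition}

\subsection{Proof of the main theorems}

We begin with a standard form of the maximum principle.

\begin{lemma}\label{lmax}
Let $P$ and $Z$ be real functions such that, for some $c_0>0$,
\[
Z\geq c_0,\qquad |P|+Z+|\nabla Z|\leq1/c_0,\qquad(-\Delta+P)Z\geq c_0 .
\]
Then $\int|\nabla v|^2+P|v|^2\geq c\|v\|^2$ on $H^1$. For $f\in L^\infty$
the equation $(-\Delta+P)v=f$ has exactly one bounded solution. It is
nonnegative if $f$ is, it is the $H^1$ solution if $f\in L^2$, and
\[
|v(x)|\leq C\sup_ye^{-c|x-y|}|f(y)| .
\]
The constants depend only on $c_0$ and $N$.
\end{lemma}

\textbf{Proof.} The quadratic form equals
$\int Z^2|\nabla(v/Z)|^2+|v|^2Z^{-1}(-\Delta+P)Z$. So it controls
$\|v\|_2^2$, and then $\|v\|^2$. Let $\rho(y)=(1+|y-x|^2)^{1/2}$. For small
$c$ we have $(-\Delta+P)(Ze^{c\rho})\geq\frac12c_0e^{c\rho}$. Solve the
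Dirichlet problem in large balls, compare with this function, and pass to
the limit. Since $Ze^{c\rho}\to\infty$, the comparison also gives
uniqueness.

$\square$

We shall often use the following consequence. Let $u$ be a bounded solution
of $(-\Delta+P)u=0$, where $P$ is bounded and $P\geq h-e_0+\kappa$ outside a
set $S$, with $\kappa>0$. For large $K$, Lemma \ref{lmax} applies to
$P+K1_S$ with $Z=\varphi_0$. Hence
\begin{equation}
u=(-\Delta+P+K1_S)^{-1}(K1_Su),\qquad
|u(x)|\leq C\|u\|_\infty e^{-c\dist(x,S)} . \label{rep}
\end{equation}
In particular $u\geq0$ if $u\geq0$ on $S$, and $u=0$ if $S$ is empty.

For $\lambda<e_0$ let $s_*(\lambda)$ be the largest number in $(0,1]$ such
that
\begin{equation}
|W''(x,s)-h(x)|\leq\tfrac12(e_0-\lambda)\qquad\text{for }|s|\leq s_*(\lambda).
\label{sstar}
\end{equation}
The same inequality then holds with $a$ or $2W/s^2$ in place of $W''$.

\begin{lemma}\label{ltrap}
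\textbf{(Trapping)} Let $W\in\mathcal{W}$ and $0<\lambda_1<e_0$. Let
$\hat u>0$ be a bounded Lipschitz function such that
$-\Delta\hat u+W'(x,\hat u)\geq\lambda_1\hat u$ weakly, and
$\hat u\leq s_*(\lambda_1)$ outside a compact set. Suppose that
$F_{\lambda_1}(v)<0$ for some $v\in H^1$ with $0\leq v\leq\hat u$. Then $W$
is pinning.
\end{lemma}

\textbf{Proof.} Let $\lambda$ range in an open interval
$J\subset(0,\lambda_1)$ on which $F_\lambda(v)<0$. With
$\kappa=e_0-\lambda_1$, write
\[
F_\lambda(u)=\frac12\int\Big(|\nabla u|^2+\big(h-\tfrac\kappa2-\lambda\big)u^2\Big)
+\int\Big(W(x,u)-\tfrac12\big(h-\tfrac\kappa2\big)u^2\Big).
\]
The first term is coercive. If $0\leq u\leq\hat u$, the second integrand is
bounded, and it is nonnegative outside a compact set. So $F_\lambda$ has a
minimizer $U_\lambda\neq0$ on $\{u\in H^1:0\leq u\leq\hat u\}$. A minimizer
between a subsolution and a supersolution solves the equation
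(\cite[Th.~I.2.4]{St}; the proof is local). Since $\lambda<\lambda_1$, the
strong maximum principle gives $0<U_\lambda<\hat u$. Therefore
\[
H_\lambda:=-\Delta+W''(x,U_\lambda)-\lambda\geq0 .
\]
By (\ref{rep}), the $U_\lambda$ decay exponentially, uniformly in $\lambda$.

For $\lambda<\mu$ in $J$ we have
\begin{multline*}
F_\lambda(\min\{U_\lambda,U_\mu\})+F_\mu(\max\{U_\lambda,U_\mu\})\\
=F_\lambda(U_\lambda)+F_\mu(U_\mu)
-\frac{\mu-\lambda}2\int(U_\lambda^2-U_\mu^2)_+ .
\end{multline*}
By minimality $U_\lambda\leq U_\mu$. As in Struwe's monotonicity trick,
choose $\lambda$ at which the monotone function $\int U_\lambda$ is
differentiable. Put $z=U_\mu-U_\lambda$ and let $\mu\downarrow\lambda$. Then
$\|z\|_1=O(\mu-\lambda)$, and $\|z\|_\infty\to0$ because $\nabla z$ is
bounded. Moreover
\[
H_\lambda z=(\mu-\lambda)U_\mu+O(z^2).
\]
The essential spectrum of $H_\lambda$ starts at $e_0-\lambda>0$. So if
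$U_\lambda$ were not a drop, $H_\lambda$ would have a bounded positive
function $\phi\in H^1$ in its kernel. Testing with $\phi$ would give
$(\mu-\lambda)\int U_\mu\phi=o(\mu-\lambda)$, which is false.

$\square$

The next lemma is a version of the heteroclinic minimizers of \cite{Mo},
\cite{Ba}, \cite{RSt}. We include the proof because $W$ is not periodic in
$s$. Let $t_1,\dots,t_N$ be the coordinates of $x$ in the basis
$y_1,\dots,y_N$.

\begin{lemma}\label{lfront}
Let $W\in\mathcal{W}$ and $\lambda=\Lambda_*$. Equation (\ref{stat}) has a
periodic solution $u_*>0$ for which the integrand of $F_\lambda$ has
integral zero over $Q$. For each $t\in\{\pm t_1,\dots,\pm t_N\}$ it has a
solution $\Phi$ with $0<\Phi\leq u_*$, invariant under
$\Lat\cap\{t=0\}$, such that $\Phi-u_*\to0$ as $t\to-\infty$ and $\Phi\to0$
as $t\to+\infty$, uniformly.
\end{lemma}

\textbf{Proof.} Let $F^Q_\mu$ be the functional $F_\mu$ on periodic
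functions, with the integral taken over $Q$. For $\mu<e_0$, replacing $u$ by
$\min\{|u|,s_0\}$ does not increase $F^Q_\mu$, so there is a nonnegative
minimizer. If $\mu>\Lambda_*$ the minimum is negative. By (\ref{rep}) with
$S=\varnothing$, a nonzero bounded solution has supremum at least
$s_*(\mu)$. Letting $\mu\downarrow\Lambda_*$, we see that the nonnegative
functional $F^Q_{\Lambda_*}$ has positive zeros, and that they form a
compact set. Let $u_*$ be one of them with the least integral. No other
positive zero lies below $u_*$.

From now on $\lambda=\Lambda_*$. The energy is nonnegative also on
$n\Lat$-periodic functions. Indeed, take a minimizer $u\geq0$ in that class
with the largest integral, and let $y\in\Lat$. The maximum and the minimum
of $u$ and $u(\cdot+y)$ are minimizers too. So $u(\cdot+y)\leq u$ for every
$y\in\Lat$, and $u$ is periodic.

Let $t=t_1$; the other cases are the same. On the cylinder
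$\R^N/(\Lat\cap\{t=0\})$ consider
\[
\mathcal{A}_n=\{u\in H^1_{loc}\text{ real}:\ u=u_*\text{ for }t\leq-n,\
u=0\text{ for }t\geq n\}.
\]
On $\bigcup\mathcal{A}_n$ define $F(u)$ as the sum of the energies of the
cells $\{j\leq t\leq j+1\}$; only finitely many are nonzero. Attaching one
fixed cell which joins $0$ to $u_*$, and extending periodically, we get
$F\geq-C$. In the same way $\max\{|u|,u_*\}$ has nonnegative energy, whence
$F(\min\{|u|,u_*\})\leq F(u)$. So $F$ has minimizers on $\mathcal{A}_n$
between $0$ and $u_*$. Let $u_n$ be one of these with the largest integral
over $\{|t|\leq n\}$.

The maximum of $u_n$ and $u_n(\cdot+y_1)$ belongs to $\mathcal{A}_n$, and
their minimum to the translate of $\mathcal{A}_n$. So both are minimizers,
and $u_n(\cdot+y_1)\leq u_n$. Translate $u_n$ by a multiple of $y_1$ so that
its integral is at least $\frac12\int_Qu_*$ on the cell $j=-1$ and at most
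$\frac12\int_Qu_*$ on the cell $j=0$. These functions are uniformly
Lipschitz, so a subsequence converges locally uniformly to some $\Phi$. For
$\phi$ of compact support,
$F(u_n+\phi)-F(u_n)\geq\inf F-F(u_n)\to0$. Hence $\Phi$ is minimal under
compactly supported variations, and it solves (\ref{stat}).

The monotone limits of $\Phi(\cdot+jy_1)$ as $j\to\pm\infty$ are periodic
solutions between $0$ and $u_*$. Cutting $\Phi$ off to zero inside a long
slab shows that its energy in the slab is bounded above, independently of
the length. So both limits are zeros of $F^Q_{\Lambda_*}$, and each equals
$0$ or $u_*$. The normalization forces $u_*$ at $-\infty$ and $0$ at
$+\infty$. Finally $\Phi>0$ by the strong maximum principle.

$\square$

\textbf{Proof of Th. \ref{tgen}.} \textit{Openness.} A drop is a critical
point of $F_\lambda$ with coercive Hessian on real functions. A $C^2$ small
change of $W$ changes $F_\lambda'$ and $F_\lambda''$ by little, uniformly on
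bounded sets. So there is a nearby real critical point with coercive
Hessian. It is uniformly close to the drop, since its gradient is bounded.
It is positive by (\ref{rep}), with $S$ a large ball.

\textit{Density.} Let $W\in\mathcal{W}$, and consider the graphs of the $2N$
fronts of Lemma \ref{lfront} in $(\R^N/\Lat)\times\R$. They meet the region
$\{\frac13u_*(x)\leq s\leq\frac23u_*(x)\}$ in a compact set of measure zero.
So there is a smooth periodic $\chi(x,s)\geq0$, not identically zero, which
is supported in that region and vanishes on the graphs. Put
\[
W_\varepsilon(x,s)=W(x,s)-\varepsilon\int_0^{|s|}\chi(x,s')\,ds' .
\]
For small $\varepsilon>0$ this medium is in $\mathcal{W}$, has the same
$e_0$, and is close to $W$. The fronts still solve its equation with
$\lambda_1=\Lambda_*(W)$, but now $u_*$ has negative energy per cell.
Cutting $u_*$ off outside a large ball, and multiplying it by a number
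slightly less than $1$, we obtain $v\geq0$ with compact support, $v<u_*$,
and $F_{\lambda_1}(v)<0$.

Translate each front by a lattice vector so that it lies above $v$, and let
$\hat u$ be the minimum of the $2N$ translates. It is a positive
supersolution which tends to zero at infinity. By Lemma \ref{ltrap},
$W_\varepsilon$ is pinning.

$\square$

\bigskip

We turn to Theorem \ref{tmain}. Fix a drop $U$, with parameter $\lambda_0$.
Put $\kappa=e_0-\lambda_0$ and $s_*=s_*(\lambda_0)$. Choose $R$ such that
$U\leq s_*/2$ outside the ball $B_R$. By (\ref{rep}), $U$ decays
exponentially.

\begin{lemma}\label{larray}
\textbf{(Arrays of drops)} There are $c,C>0$,
$0<\eta\leq\frac14\min\{\kappa,\lambda_0\}$ and a sequence
$\varepsilon_D\to0$ with the following property. Let $D$ be a large integer,
let $Y\subset D\Lat$ have $n\geq1$ elements, and let $b$ be real with
$\|b\|_\infty\leq\eta$. Then the equation
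\begin{equation}
-\Delta w+(a(x,w)-\lambda_0+b)w=0 \label{eqw}
\end{equation}
has a solution $w=w[b]$, which is a $C^1$ function of $b$ in $L^\infty$,
such that

\begin{itemize}
\item[(i)] $ce^{-C\dist(x,Y)}\leq w\leq Ce^{-c\dist(x,Y)}$,
$|\nabla w|\leq Cw$, and $w\leq\frac34s_*$ where $\dist(x,Y)\geq R$;

\item[(ii)] $H_w=-\Delta+W''(x,w)-\lambda_0+b$ satisfies
$\langle H_wv,v\rangle\geq c\|v\|^2$;

\item[(iii)] $\big|\,\|w\|_2^2-n\|U\|_2^2\big|\leq
Cn(\varepsilon_D+\|b\|_\infty)$, and
$\frac d{dt}\log\|w[b-t]\|_2^2\geq c$.
\end{itemize}
\end{lemma}

\textbf{Proof.} Put $P_0=h-\lambda_0$ and $P_U=W''(x,U)-\lambda_0$. Let
$z\in H^1$ solve $(-\Delta+P_U)z=(P_0-P_U)\varphi_0$. It is bounded by
elliptic regularity. Since $(-\Delta+P_0)z=(P_0-P_U)(\varphi_0+z)$, Lemma
\ref{lmax} shows that $z$, $\nabla z$ and $\Delta z$ decay exponentially.
The function $Z_0=\varphi_0+z$ solves
$(-\Delta+P_U)Z_0=\kappa\varphi_0$. Its negative part has compact support,
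and testing with it we find that it vanishes. By the strong maximum
principle $\inf Z_0>0$.

Now put
\[
U_Y=\sum_{y\in Y}U(\cdot-y),\qquad Z=\varphi_0+\sum_{y\in Y}z(\cdot-y).
\]
At each point, all the terms except the nearest one add up to $o(1)$ as
$D\to\infty$, uniformly in $Y$. Thus for large $D$ we have $Z\geq c$ and
\[
(-\Delta+W''(x,U_Y)-\lambda_0)Z\geq\tfrac\kappa2\varphi_0,\qquad
|-\Delta U_Y+W'(x,U_Y)-\lambda_0U_Y|\leq\varepsilon_D .
\]
By Lemma \ref{lmax}, the linearization at $U_Y$ has an inverse on $L^\infty$
which is bounded independently of $D$ and $Y$. For small $\eta$ the
contraction principle gives a solution $w[b]$, of class $C^1$ in $b$, with
\begin{equation}
\|w-U_Y\|_\infty\leq C(\varepsilon_D+\|b\|_\infty). \label{close}
\end{equation}
The same $Z$ serves for $H_w$, and (ii) follows.

Let $S=Y+B_R$. For small $\eta$ and large $D$ we have $w\geq c$ on $S$ and
$|w|\leq\frac34s_*$ elsewhere. By (\ref{sstar}),
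\begin{equation}
P:=a(x,w)-\lambda_0+b\geq h-e_0+\kappa/4\qquad\text{outside }S. \label{Pout}
\end{equation}
So (\ref{rep}) gives $w\geq0$ and the upper bound in (i). Harnack's
inequality and the gradient estimate give $|\nabla w|\leq Cw$, hence the
lower bound.

The first part of (iii) follows from (\ref{close}) and
$\int e^{-c\dist(x,Y)}\leq Cn$, after enlarging $\varepsilon_D$. Finally, by
the Cauchy-Schwarz inequality,
\[
\frac d{dt}\|w[b-t]\|_2^2=2\langle w,H_w^{-1}w\rangle
\geq\frac{2\|w\|_2^4}{\langle H_ww,w\rangle}
=\frac{2\|w\|_2^4}{\int(W''-a)w^2}\geq c\|w\|_2^2 .
\]

$\square$

Given $\Omega$ and $\sigma$, define $L$, $T$, $Y$ and $d$ by
\begin{gather*}
\sigma=\beta(\lambda_0)\|U\|_2^2\,\frac{L^N|\Omega|}{D^N|Q|},\qquad
T=L\Omega,\\
Y=\{y\in D\Lat:B_R(y)\subset T\},\qquad d(x)=\dist(x,T).
\end{gather*}
Then $n=(1+o(1))|T|/(D^N|Q|)$ as $L\to\infty$. By (iii), and since $\beta$
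is nondecreasing, we can fix $D$, depending only on $W$, with the following
property. If $L$ is large and $\|b\|_\infty$ is small, there is exactly one
$\lambda=\lambda(b)$ such that
\begin{equation}
|\lambda-\lambda_0|<\eta/2,\qquad
\beta(\lambda)\,\|w[b+\lambda_0-\lambda]\|_2^2=\sigma . \label{charge}
\end{equation}
It depends continuously on $b$. For large $L$ every point of $T$ is within a
bounded distance of $Y$. So the functions of Lemma \ref{larray} satisfy
\begin{equation}
ce^{-Cd}\leq w\leq Ce^{-cd},\qquad|\nabla w|\leq Cw,\qquad
\|w\|_2^2\leq C|T|, \label{wd}
\end{equation}
with constants depending only on $W$. Unless we say otherwise, the constants
below may depend also on $\Omega$ and $g$, but not on $L$ or $b$. The symbol
$\negl$ denotes a quantity which is $O(L^{-j})$ for every $j$.

Let $\mathcal{D}$ be the space of real $f\in H^1_{loc}$ with
$w\nabla f\in L^2$. For $f\in C_0^\infty$, equation (\ref{eqw}) gives
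\begin{equation}
\int w^2|\nabla f|^2=\int|\nabla(wf)|^2+P(wf)^2 . \label{gs}
\end{equation}
Together with (\ref{Pout}) and $S\subset T$, this implies
\begin{equation}
\int w^2f^2\leq C\int w^2|\nabla f|^2+C\int_Tf^2 . \label{hardy}
\end{equation}
By truncation and cutoff, $C_0^\infty$ is dense in $\mathcal{D}$ and
(\ref{hardy}) holds on $\mathcal{D}$.

Extend $g$ to a smooth $S^1$-valued map near $\overline\Omega$. Choose
$A_1\in C_0^\infty(\R^N,\R^N)$ equal to $-i\bar g\nabla g$ near
$\overline\Omega$, and put $A(x)=L^{-1}A_1(x/L)$. Let $f$ minimize
$\int w^2|A+\nabla f|^2$ on $\mathcal{D}$. Up to a constant, it is the only
solution in $\mathcal{D}$ of
\begin{equation}
\dv\big(w^2(A+\nabla f)\big)=0, \label{eqf}
\end{equation}
and $\int w^2|\nabla f|^2\leq\int w^2|A|^2\leq CL^{N-2}$. The field
$A+\nabla f$ will be the gradient of the phase. Its energy is not small, and
(\ref{eqf}) degenerates exponentially outside $T$. Nevertheless it is small
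pointwise, far into the degenerate region.

\begin{lemma}\label{lphase}
\textbf{(Slow phase)} There is $\alpha\in(0,1)$ such that, for large $L$
and $\ell=L^{\alpha/4}$,
\[
|A+\nabla f|\leq CL^{-\alpha/2}\qquad\text{where }d\leq4\ell .
\]
\end{lemma}

\textbf{Proof.} Step 1. We show that
\begin{equation}
|\nabla f|\leq CL^{-\alpha}\qquad\text{on }T, \label{inT}
\end{equation}
by a compactness argument in the manner of \cite{AL}. For
$x_0\in\overline T$ put
\[
J(r)=\min_{t\in\R}\Big(r^{-N}\int_{B_r(x_0)}w^2(f-t)^2\Big)^{1/2}.
\]
We claim that there are $\tau\in(0,\frac18]$ and $r_0>1$, independent of
$L$, $b$ and $x_0$, such that
\begin{equation}
J(\tau r)\leq\tfrac12J(r)+r_0r/L\qquad\text{for }r_0\leq r\leq L/r_0 .
\label{decay}
\end{equation}
The number $\tau$ is chosen below. Suppose that (\ref{decay}) fails for each
$r_0=j$, with data $L_j,w_j,x_j,r_j$. Then $r_j\to\infty$,
$L_j/r_j\to\infty$, and $J(r_j)\geq\tau^{N/2}jr_j/L_j$. Use the variable
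$y=(x-x_j)/r_j$ and the measure $d\mu_j=w_j^2\,dy$. Subtracting a constant
from $f$ and dividing by $J(r_j)$, we obtain functions $f_j$ with
\[
\int_{B_1}f_j^2\,d\mu_j=1,\qquad\dv\big(w_j^2(\tilde A_j+\nabla f_j)\big)=0,
\qquad\|\tilde A_j\|_\infty\to0 .
\]
For every level $t$ and all balls $B_\rho(y)\subset B_{\rho'}(y)\Subset B_1$
they satisfy Caccioppoli's inequality
\begin{equation}
\int_{B_\rho(y)}|\nabla(f_j-t)_\pm|^2d\mu_j\leq
\frac C{(\rho'-\rho)^2}\int_{B_{\rho'}(y)}(f_j-t)_\pm^2\,d\mu_j+o(1),
\label{cacc}
\end{equation}
with an absolute constant $C$.

Along a subsequence, the rescaled domains $T_j$ converge smoothly on compact
sets to a domain $\Pi$, which is $\R^N$ or a half-space, with
$0\in\overline\Pi$. On $T_j$ the measure $\mu_j$ is comparable to $dy$. By
(\ref{cacc}), $f_j$ is bounded in $H^1(T_j\cap B_\rho)$ for each $\rho<1$.
Extending from $T_j$, we may assume convergence to some $f_\infty$, weakly
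in $H^1_{loc}(B_1)$ and strongly in $L^2_{loc}(B_1)$.

Nothing survives outside $T_j$. Indeed, let $\zeta\in C_0^\infty(B_1)$, and
let $\Sigma_j$ be the part of $T_j$ within distance $1/r_j$ of
$\partial T_j$. Apply the rescaled inequality (\ref{hardy}) to $\zeta f_j$
times a cutoff which is $1$ outside $T_j$ and $0$ on
$T_j\setminus\Sigma_j$. We get
\[
\int_{\R^N\setminus T_j}\zeta^2f_j^2\,d\mu_j\leq
\frac C{r_j^2}\int|\nabla(\zeta f_j)|^2d\mu_j
+C\int_{\Sigma_j}\zeta^2f_j^2\,dy\longrightarrow0 .
\]
Also $\mu_j(B_1\setminus T_j)\to0$ by (\ref{wd}). Therefore $f_\infty$
satisfies (\ref{cacc}) with Lebesgue measure on $\Pi$, with no error term,
and with a constant depending only on $W$. If $\partial\Pi$ meets $B_{1/4}$,
extend $f_\infty$ from $\Pi$ by even reflection. The inequalities then hold
on full balls in $B_{1/4}$, with twice the constant. By De Giorgi's theorem
\cite[Ch.~7]{Gi}, they imply
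\[
\|f_\infty\|_{C^{0,\nu}(B_{1/8})}\leq C\|f_\infty\|_{L^2(B_{1/4})}
\]
for some $\nu>0$. Hence $\limsup J(\tau r_j)/J(r_j)\leq C_1\tau^\nu$, where
$C_1$ and $\nu$ depend only on $W$. We choose $\tau$ with
$C_1\tau^\nu<\frac12$ and reach a contradiction. This proves (\ref{decay}).

By (\ref{hardy}) and Poincar\'e's inequality on $T$, $J(L/r_0)\leq C$.
Iterating (\ref{decay}) we get $J(\tau^jL/r_0)\leq C2^{-j}$ until the radius
falls below $r_0$. Define $\alpha$ by $\tau^\alpha=\frac12$. Then
$J(r)\leq CL^{-\alpha}$ for some $r\in[\tau r_0,r_0)$. Equation (\ref{eqf})
has the form $\Delta f+2\nabla\log w\cdot\nabla f=O(1/L)$, with bounded
coefficients. The interior gradient estimate at $x_0$ gives (\ref{inT}).

Step 2. Let $x_0\in\overline T$. The field $A$ is a gradient in a ball
$B_{2cL}(x_0)$. So there is $\Theta\in C_0^\infty$ with $\Theta(x_0)=0$,
$\nabla\Theta=A$ in $B_{cL}(x_0)$, and
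$|\nabla\Theta|+|\nabla^2\Theta|\leq C/L$. Put $G=f-f(x_0)+\Theta$. The
inner distance of $T$ is comparable to the Euclidean one, uniformly in $L$.
Hence (\ref{inT}) gives $|G(x)|\leq CL^{-\alpha}|x-x_0|$ on $T$.

Let $H=-\Delta+P+K1_T$, as in (\ref{rep}), so that $Hw=K1_Tw$. By
(\ref{hardy}) and (\ref{wd}), $wG\in H^1$, and
\[
H(wG)=K1_TwG+w^{-1}\dv\big(w^2(A-\nabla\Theta)\big).
\]
The last term is bounded and vanishes in $B_{cL}(x_0)$. Since
$\ell^2=L^{\alpha/2}$, we obtain
\[
|H(wG)|\leq CL^{-\alpha/2}Hw+CL\,1_{\{|x-x_0|>\ell^2\}} .
\]
By Lemma \ref{lmax}, in $B_{5\ell}(x_0)$ we have
\[
w|G|\leq CL^{-\alpha/2}w+CLe^{-c(\ell^2-5\ell)} .
\]
In this ball $w\geq ce^{-5C\ell}$, so $|G|\leq CL^{-\alpha/2}$. Moreover
$\nabla G=A+\nabla f$ and $\Delta G+2\nabla\log w\cdot\nabla G=0$ there. The
interior gradient estimate gives the conclusion in
$\overline B_{4\ell}(x_0)$.

$\square$

Next we couple the amplitude and the phase.

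\begin{lemma}\label{lapprox}
For large $L$ there is $b$ with $\|b\|_\infty\leq L^{-\alpha/2}$ such that
$\lambda=\lambda(b)$, $w=w[b+\lambda_0-\lambda]$ and the corresponding $f$
satisfy $b=|A+\nabla f|^2$ where $d\leq3\ell$.
\end{lemma}

\textbf{Proof.} Let $\mathcal{B}$ be the set of continuous $b$ with
$0\leq b\leq L^{-\alpha/2}$ which vanish where $d\geq4\ell$. Fix a cutoff
$0\leq\chi\leq1$, equal to $1$ where $d\leq3\ell$ and to $0$ where
$d\geq4\ell$. By (\ref{charge}) and Lemma \ref{lphase}, the map
$b\mapsto\chi|A+\nabla f|^2$ is defined on $\mathcal{B}$ and has values in
$\mathcal{B}$. Local $C^{1,1/2}$ estimates for (\ref{eqf}) show that its
range is relatively compact in the uniform norm. If $b_j\to b$, the weights
converge uniformly, and every local limit of the normalized $f_j$ belongs to
$\mathcal{D}$ and solves (\ref{eqf}). By uniqueness the map is continuous.
Schauder's theorem gives a fixed point.

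$\square$

With these $\lambda$, $w$ and $f$, put
\[
e^{i\theta}=g(x/L)e^{if},\qquad\nabla\theta=A+\nabla f,\qquad
u_0=\xi we^{i\theta}.
\]
Here $0\leq\xi\leq1$ is a smooth cutoff with bounded derivatives, equal to
$1$ where $d\leq2\ell$ and to $0$ where $d\geq3\ell$. By (\ref{eqw}) and
(\ref{eqf}), $we^{i\theta}$ solves (\ref{stat}) where $d<3\ell$. So
(\ref{charge}) and (\ref{wd}) give
\begin{equation}
\|F_\lambda'(u_0)\|_{H^{-1}}=\negl,\qquad
\beta(\lambda)\|u_0\|_2^2=\sigma+\negl . \label{error}
\end{equation}
Let $X_0$ be the real hyperplane of $H^1$ orthogonal to $iu_0$. Note that
$u_0\in X_0$.

\begin{lemma}\label{lcoer}
\textbf{(Coercivity)} For large $L$, the form $B(v)=F_\lambda''(u_0)[v,v]$
satisfies $B(v)\geq cL^{-2}\|v\|^2$ on $X_0$.
\end{lemma}

\textbf{Proof.} Outside $T$ both potentials in (\ref{hess}) are at least
$h-e_0+\kappa/4$. Hence
\begin{equation}
B(v)\geq c_1\|v\|^2-C\int_T|v|^2\qquad\text{for all }v\in H^1. \label{gard}
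\end{equation}
Let $v\in X_0$ with $\|v\|=1$. Fix $\varepsilon>0$ with
$5\varepsilon^2\leq c_1$. Define $\gamma=0$ where $d\leq\ell$,
$\gamma=\pi/2$ where $d\geq2\ell$, and
\[
\gamma=\frac\pi2\,\frac{e^{\varepsilon(d-\ell)}-1}{e^{\varepsilon\ell}-1}
\qquad\text{where }\ell\leq d\leq2\ell .
\]
Then $|\nabla\gamma|\leq\varepsilon\gamma+\negl$, so
$|\nabla\gamma|^2\leq c_1\sin^2\gamma+\negl$. Since $v\sin\gamma$ vanishes
on $T$, (\ref{gard}) gives
\begin{equation}
B(v)=B(v\cos\gamma)+B(v\sin\gamma)-\int|\nabla\gamma|^2|v|^2
\geq B(v\cos\gamma)-\negl . \label{ims}
\end{equation}
Write $v\cos\gamma=e^{i\theta}(v_1+iw\phi)$, with $v_1$ and $\phi$ real and
supported where $d\leq2\ell$. In that region $u_0=we^{i\theta}$ and
$b=|\nabla\theta|^2$. We expand (\ref{hess}), use (\ref{gs}) for the terms
which are quadratic in $\phi$, and integrate the mixed term by parts with
(\ref{eqf}). The result is
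\[
B(v\cos\gamma)=\langle H_wv_1,v_1\rangle+\int w^2|\nabla\phi|^2
+4\int wv_1\nabla\theta\cdot\nabla\phi .
\]
By Lemma \ref{larray}(ii) and Lemma \ref{lphase}, this is at least
$c\|v_1\|_2^2+\frac12\|w\nabla\phi\|_2^2$ for large $L$.

Let $\phi_T$ be the mean of $\phi$ over $T$, so that $|\phi_T|\leq C$. Put
$z=v-i\phi_Tu_0$. On $T$ we have $z=e^{i\theta}(v_1+iw(\phi-\phi_T))$. By
Poincar\'e's inequality and (\ref{ims}),
\[
\int_T|z|^2\leq CL^2\big(B(v)+\negl\big).
\]
The $S^1$ invariance gives $F_\lambda''(u_0)(iu_0)=iF_\lambda'(u_0)$. So
$B(z)=B(v)+\negl$ by (\ref{error}). Also $\|z\|\geq1$, since $v$ is
orthogonal to $iu_0$. Now (\ref{gard}), applied to $z$, yields
$c_1\leq CL^2(B(v)+\negl)$.

$\square$

\textbf{Proof of Th. \ref{tmain}.} Let $\nu=\min\{1,p-2\}$. Since $u_0$ is
uniformly bounded, (W-1) and Sobolev's inequality give
\[
\|F_\lambda''(u_0+v)-F_\lambda''(u_0)\|\leq C\|v\|^\nu
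\qquad\text{for }\|v\|\leq1 .
\]
Put $\rho=L^{-3/\nu}$, and let $|\mu-\lambda|\leq\rho L^{-N-3}$. By Lemma
\ref{lcoer}, the Hessian of $F_\mu|_{X_0}$ is at least $cL^{-2}$ on the ball
of $X_0$ with center $u_0$ and radius $\rho$. The gradient at the center is
at most $\negl+CL^{N/2}|\mu-\lambda|=o(\rho L^{-2})$. Hence $F_\mu$ has a
unique minimizer $u_\mu$ in this ball. It is interior, it is of class $C^1$
in $\mu$, and
\begin{equation}
\|u_\mu-u_0\|\leq\negl+CL^{2+N/2}|\mu-\lambda| . \label{umu}
\end{equation}
Since $F_\mu'(u_\mu)[iu_\mu]=0$ and $iu_\mu\notin X_0$, the function $u_\mu$
is a critical point of $F_\mu$ on $H^1$. Every function near $S^1u_\mu$ can
be multiplied by a constant phase so as to lie in $X_0$, near $u_\mu$. So
$u_\mu$ is a strict local minimizer.

We now adjust the charge. Let $B_\mu$ be the Hessian at $u_\mu$, and let
$\dot u=\partial_\mu u_\mu\in X_0$. Then $B_\mu(\dot u,v)=(u_\mu,v)_{L^2}$
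for $v\in X_0$. Therefore
\[
\frac d{d\mu}\|u_\mu\|_2^2=2B_\mu(\dot u,\dot u)
\geq\frac{2(u_\mu,u_0)_{L^2}^2}{B_\mu(u_0,u_0)}\geq cL^N .
\]
By (\ref{error}) and (\ref{umu}), there is $\mu=\lambda+\negl$ with
$\beta(\mu)\|u_\mu\|_2^2=\sigma$. We take $u=u_\mu$, and $\mu\in(0,e_0)$ as
the parameter of the statement. Then (c) holds and $\|u-u_0\|=\negl$.

The gradients of $u$ and $u_0$ are uniformly bounded, so
$\|u-u_0\|_\infty=\negl$. Thus $|u|\geq c$ on $T$ and $|u|\leq s_*$ outside
$T$, and (\ref{rep}) gives (a), with constants depending only on $W$. On
$\overline T$, the map $u/|u|$ is uniformly close to $g(x/L)e^{if}$, and $f$
is a real single-valued function. This proves (b).

$\square$

\textbf{Proof of Prop. \ref{pspin}.} Here $c$ and $C$ depend only on $W$,
and $\delta\leq\frac12$. Put
\[
I_0=\int w^2|A|^2,\qquad
I_1=\int w^2|A+\nabla f|^2=\int w^2A\cdot(A+\nabla f),
\]
where the last equality follows from (\ref{eqf}). Where $d\leq4\ell$ we have
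$A=m\nabla\vartheta$. The circulation of $A+\nabla f$ is $2\pi m$ on each of
the circles which foliate $T$. With (\ref{wd}), this gives for large $L$
\[
cm^2L^{-2}|T|\leq I_1\leq I_0\leq Cm^2L^{-2}|T| .
\]
We have $\mathcal{M}(u)=\mathcal{M}(u_0)+\negl$, by (a) and
$\|u-u_0\|=\negl$. Since $(-x_2,x_1,0,\dots,0)=r^2\nabla\vartheta$,
\[
m\mathcal{M}(u_0)=\int\xi^2r^2w^2A\cdot(A+\nabla f).
\]
On the support of $\xi$, $|r^2-L^2|\leq3\delta L^2$. Hence
\[
|m\mathcal{M}(u)-L^2I_1|\leq3\delta L^2\sqrt{I_0I_1}+\negl\leq\tfrac12L^2I_1
\]
if $\delta_0$ is small. The conclusion follows, because $|T|=c_*^N\sigma$.

$\square$

\subsection{Dynamical consequences}

The passage from local minimality to stability is Lyapunov's argument.

\begin{proposition}\label{pdyn}
Let $u$ be a strict local minimizer of $F_\lambda$. Suppose that there are a
Hilbert space $X_1$, a complex linear isomorphism $\Psi\mapsto(\psi,\psi_1)$
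of $X$ onto $H^1\times X_1$, and $\mu\in\R$, such that
\[
E(\Psi)-\mu C(\Psi)=F_\lambda(\psi)+\tfrac12\|\psi_1\|_{X_1}^2 .
\]
Then a standing wave whose initial state $\Psi_0$ corresponds to $(u,0)$ is
a soliton.
\end{proposition}

\textbf{Proof.} The function $\mathcal{V}=E-\mu C-F_\lambda(u)$ is
continuous, vanishes on $S^1\Psi_0$, and is constant on trajectories. There
are $c,\rho>0$ such that $\mathcal{V}(\Psi)\geq c\dist(\Psi,S^1\Psi_0)^2$
when this distance is at most $\rho$. Let $\varepsilon<\rho$. A trajectory
which starts close enough to $S^1\Psi_0$ has $\mathcal{V}<c\varepsilon^2$.
So its distance from $S^1\Psi_0$ is never equal to $\varepsilon$, and by
continuity it stays below $\varepsilon$.

$\square$

\section{The nonlinear Schr\"odinger equation\label{SNS}}

Consider
\begin{equation}
i\partial_t\psi=-\Delta\psi+a(x,|\psi|)\psi . \label{NS}
\end{equation}
A periodic potential is included in $a$. Here $X=H^1$, $E=F_0$ and
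$C(\psi)=\|\psi\|_2^2$. The function $e^{-i\lambda t}u$ solves (\ref{NS})
exactly when $u$ solves (\ref{stat}).

\subsection{Existence results}

\begin{theorem}\label{tNS}
Let $W$ belong to the open and dense set of pinning media, and let $\Omega$
and $g$ be as in Theorem \ref{tmain}. For every large $\sigma$, equation
(\ref{NS}) has a soliton $e^{-i\lambda t}u$ of charge $\sigma$ with the
properties (a) and (b). In particular, for every $m\neq0$ and every large
$\sigma$, it has a soliton which is a vortex of winding number $m$, with
angular momentum comparable to $|m|\sigma$.
\end{theorem}

\textbf{Proof.} We have $E-\frac\lambda2C=F_\lambda$. Apply Theorem
\ref{tmain} with $\beta=1$, Proposition \ref{pspin}, and Proposition
\ref{pdyn} with $X_1=\{0\}$.

$\square$

For the standard model with a weak potential, genericity can be replaced by
an explicit condition. Let $N=2$ or $3$, let $\omega_0>0$, let $V$ be smooth
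and periodic, and put
\begin{equation}
W(x,s)=\tfrac12(\omega_0^2+\varepsilon V(x))s^2+\tfrac12s^2(1-s^2)^2 .
\label{cq}
\end{equation}
After a change of phase, (\ref{NS}) becomes the cubic-quintic equation
\[
i\partial_t\psi=-\Delta\psi+\varepsilon V\psi-4|\psi|^2\psi+3|\psi|^4\psi .
\]
Other coefficients with these signs are reduced to $-4$ and $3$ by scaling.
We have $\Lambda_*=\omega_0^2+O(\varepsilon)$ and
$e_0=\omega_0^2+1+O(\varepsilon)$, so $W\in\mathcal{W}$ for small
$\varepsilon$.

\begin{theorem}\label{tcq}
Assume that $\partial_eV\not\equiv0$ for every unit vector $e$. Then there
is $\varepsilon_0>0$ such that (\ref{cq}) is pinning for
$0<|\varepsilon|<\varepsilon_0$. Hence Theorem \ref{tNS} applies to it.
\end{theorem}

\begin{remark}
The assumption is necessary for pinning, as we saw in section \ref{AR}. It
holds for the optical lattice $V=\sum_j\sin^2x_j$.
\end{remark}

Adding a constant to $V$ only shifts $\lambda$, and we may replace $V$ by
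$-V$. So we assume that $\varepsilon>0$ and that
$V=\sum_l\hat V(l)e^{il\cdot x}$ has mean zero. Put $f_0(s)=s-4s^3+3s^5$. We
first build pinned fronts by a Melnikov computation.

\begin{lemma}\label{lmel}
Let $\hat V(l_0)\neq0$ and $e=l_0/|l_0|$. There are $M,C>0$ such that, for
small $\varepsilon>0$, there is a smooth $\Phi>0$, bounded together with its
gradient, with
\[
-\Delta\Phi+f_0(\Phi)+\varepsilon V\Phi\geq\tfrac12\varepsilon M\Phi .
\]
Moreover $\Phi\leq\frac1{10}$ when $e\cdot x$ is large, and
$\Phi\geq1-C\varepsilon$ when $-e\cdot x$ is large.
\end{lemma}

\textbf{Proof.} The function $q(z)=(1+e^{2z})^{-1/2}$ satisfies
$q''=f_0(q)$. Moreover $-(q^2)'=1/(2\cosh^2z)$ is a probability density,
whose Fourier transform $(\pi\zeta/2)/\sinh(\pi\zeta/2)$ never vanishes. Put
$z=e\cdot x-z_0$. We work on the cylinder $\R^N/(\Lat\cap e^\perp)$, whose
section is compact. The mean of $V$ on it, with the weight $-(q^2)'(z)$, is
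\[
\sum_{l\parallel e,\ l\neq0}\hat V(l)\,e^{iz_0\,l\cdot e}\,
\frac{\pi|l|/2}{\sinh(\pi|l|/2)} .
\]
This periodic function of $z_0$ has mean zero and does not vanish
identically. Fix $z_0$ at which its value $M$ is positive. Then $(M-V)q$ is
orthogonal to $q'$ on the cylinder.

On the cylinder, $H=-\Delta+f_0'(q)$ has essential spectrum in
$[1,\infty)$. Its kernel is spanned by $q'$, because $q'$ does not change
sign. Let $\phi_\infty$ be the periodic solution of
$(-\Delta+4)\phi_\infty=M-V$, and note that $f_0'(1)=4$. The function
$(M-V)q-H(q\phi_\infty)$ decays exponentially at both ends and is orthogonal
to $q'$. So it equals $H\phi_1$ for some $\phi_1\in H^2$. Thus
$\phi=q\phi_\infty+\phi_1$ solves
\[
H\phi=(M-V)q,
\]
and it is bounded together with its gradient. Where $q\leq\frac1{10}$ we
have $f_0'(q)\geq\frac12$. Comparison with $e^{-z/2}$ in this region gives
$|\phi|\leq C\sqrt q$.

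Put $\Phi=q+\varepsilon\phi+\varepsilon^{3/2}$. Then
$\Phi\geq\varepsilon^{3/2}-C\varepsilon^2>0$, and uniformly in $x$
\[
-\Delta\Phi+f_0(\Phi)+\varepsilon\big(V-\tfrac12M\big)\Phi
=\tfrac12\varepsilon Mq+\varepsilon^{3/2}f_0'(q)+O(\varepsilon^2).
\]
For small $\varepsilon$ the right side is positive: the first term dominates
where $q\geq\frac1{10}$, and the second dominates the error elsewhere. The
behavior at the two ends follows from the formula for $\Phi$.

$\square$

\textbf{Proof of Th. \ref{tcq}.} By the assumption, there are linearly
independent $l_1,\dots,l_N$ with $\hat V(\pm l_j)\neq0$. Lemma \ref{lmel}
gives $2N$ functions $\Phi$. Let $M_0$ be the least of the numbers $M$, and
$C$ the largest of the constants. All these functions are supersolutions of
(\ref{stat}) for $\lambda_1=\omega_0^2+\frac12\varepsilon M_0$. For small
$\varepsilon$ we have $s_*(\lambda_1)\geq\frac1{10}$.

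Let $v$ be equal to $1-C\varepsilon$ on a block of $n^N$ cells, and let it
decrease to zero within distance $1$ of the block. Since $V$ has mean zero,
\[
F_{\lambda_1}(v)=n^N|Q|\big(-\tfrac14\varepsilon M_0+O(\varepsilon^2)\big)
+O(n^{N-1}).
\]
This is negative if $\varepsilon$ is small and then $n$ is large. Translate
each $\Phi$ by a lattice vector so that it lies above $v$, and let $\hat u$
be the minimum of the translates. Then $\hat u\leq\frac1{10}$ outside a
parallelepiped, and Lemma \ref{ltrap} applies.

$\square$

\section{The nonlinear Klein-Gordon equation\label{SKG}}

Finally we consider
\begin{equation}
\partial_t^2\psi-\Delta\psi+a(x,|\psi|)\psi=0 . \label{KG}
\end{equation}

\subsection{NKG as a dynamical system}

The state is $\Psi=(\psi,\hat\psi)\in X=H^1\times L^2$, where $\hat\psi$
stands for $\partial_t\psi$. The integrals of motion are
\[
E(\Psi)=\tfrac12\|\hat\psi\|_2^2+F_0(\psi),\qquad
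C(\Psi)=-\operatorname{Im}\int\hat\psi\bar\psi\,dx .
\]
Completing the square, we find for every real $\omega$
\begin{equation}
E(\Psi)-\omega C(\Psi)=F_{\omega^2}(\psi)+\tfrac12\|\hat\psi+i\omega\psi\|_2^2 .
\label{square}
\end{equation}
If $u$ solves (\ref{stat}) with $\lambda=\omega^2$, then
$e^{-i\omega t}(u,-i\omega u)$ is a standing wave. Its charge is
$\omega\|u\|_2^2$ and its angular momentum is $\omega\mathcal{M}(u)$.

\subsection{Existence results for NKG}

\begin{theorem}\label{tKG}
Let $W$ be pinning, for example the medium of Theorem \ref{tcq}, and let
$\Omega$ and $g$ be as in Theorem \ref{tmain}. For every large $\sigma$,
equation (\ref{KG}) has a soliton $e^{-i\omega t}(u,-i\omega u)$ of charge
$\sigma$ with the properties (a) and (b). In particular, for every $m\neq0$
and every large $\sigma$, it has an orbitally stable spinning Q-ball of
winding number $m$, with angular momentum comparable to $|m|\sigma$.
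\end{theorem}

\textbf{Proof.} Apply Theorem \ref{tmain} with
$\beta(\lambda)=\sqrt\lambda$, and put $\omega=\sqrt\lambda$. By
(\ref{square}), Proposition \ref{pdyn} applies with $X_1=L^2$ and
$\psi_1=\hat\psi+i\omega\psi$. The last statement follows from Proposition
\ref{pspin}, since $|\lambda-\lambda_0|\leq\lambda_0/4$.

$\square$

\end{document}
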